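# The price of conservative translations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeřábek proved that every countable finitary logic can be conservatively translated into classical propositional logic, using exponentially many variables per formula. We prove that this cost is unavoidable for intuitionistic logic, Łukasiewicz logic, S5 and many other logics. The bounds are unconditional and apply to arbitrary maps, including noncomputable ones. For all normal extensions of K4 and all axiomatic extensions of Hájek's BL we obtain a dichotomy: either there is a polynomial-time translation, or the optimal number of variables is $2^{\Theta(n)}$. For an arbitrary normal modal logic, the optimal number is governed by the growth of its frames. Intuitionistic logic requires exponential size even when the target is a real-valued logic such as Łukasiewicz's. Finally, we answer Jeřábek's open question by proving that BCI is universal.

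## 1. Introduction

A *logic* here is a finitary consequence relation on propositional formulas. A *conservative translation* of $L$ into $L'$ is a map $f$ on formulas such that
$$\Gamma\vdash_L\varphi\iff f(\Gamma)\vdash_{L'}f(\varphi).$$
The notion is due to Feitosa and D'Ottaviano [FD], who studied particular cases such as the translation of Łukasiewicz logics into classical propositional logic, CPC [DF].

Jeřábek [J] showed that CPC is *universal*: every countable finitary consequence relation translates conservatively into it. He proved the same for most familiar nonclassical logics. He concluded that a more refined criterion of translatability is needed, and named the universality of BCI as the main remaining question.

We settle that question. Our main purpose, however, is to show that the *size* of a translation supplies such a criterion, with no requirement that the structure of formulas be preserved.

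### Conventions and previous results

Languages have finitely many connectives and variables $p_1,p_2,\dots$. As in [J, Remark 2.8], $|\varphi|$ is the length of $\varphi$ as a string over a finite alphabet. Indices are written in binary. Define

- $\operatorname{var}_f(n)$ as the largest number of distinct variables in $f(\varphi)$ for $|\varphi|\le n$;
- $\operatorname{size}_f(n)$ as the largest number of distinct subformulas of $f(\varphi)$ for $|\varphi|\le n$.

Write $L\le_p L'$ if there is a polynomial-time conservative translation, where formulas are represented as circuits, so that repeated subformulas are shared.

The best previous general upper bound is Jeřábek's. His translation has length $2^{2^{O(n)}}$. It introduces one new variable per source formula, so
$$\operatorname{var}_f(n)\le 2^{O(n)}.\tag{1}$$

The previously known obstacles to efficient translations are, to my knowledge, conditional or restricted to special maps. Intuitionistic logic IPC is PSPACE-complete [S], so $\mathrm{IPC}\le_p\mathrm{CPC}$ would imply NP = PSPACE. This says nothing about short translations that are hard to compute, or about coNP-complete logics such as S5 and Łukasiewicz logic Ł. Epstein [E] rules out *grammatical* translations of IPC into CPC. For the different problem of interpolant size, ten Cate, Kuijer and Wolter [CKW] obtain a dichotomy governed by tabularity above S4 and GL.

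### New results

Call $L$ **exponentially hard** if there is $\varepsilon>0$ such that every conservative translation $f$ of $L$ into CPC satisfies $\operatorname{var}_f(n)\ge2^{\varepsilon n}$ for all sufficiently large $n$. For such a logic, (1) is optimal up to the constant in the exponent.

An intermediate logic has *infinite width* if it contains none of the formulas
$$\bigvee_{a\le N}\Big(p_a\to\bigvee_{c\le N,\ c\ne a}p_c\Big),\qquad N\ge2.\tag{2}$$

Let $L$ be a consistent normal modal logic with canonical frame $(W,R)$. Its *growth function* is
$$\gamma_L(n)=\sup\{|R^i[x]|:x\in W,\ 0\le i\le n\}\in\mathbb N\cup\{\infty\},$$
where $R^i[x]$ is the set of endpoints of paths of length $i$ from $x$. Equivalently, $\gamma_L(n)\ge N$ iff the formula $\bigwedge_{a\le N}\Diamond^i(p_a\wedge\bigwedge_{c\ne a}\neg p_c)$ is $L$-consistent for some $i\le n$. For K, T, K4, S4, GL and S5 we already have $\gamma_L(1)=\infty$.

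**Theorem A.** The following logics are exponentially hard.

1. Every logic with the rules
$$\varphi,\varphi\to\psi\vdash\psi,\qquad \varphi\to\psi\vdash(\chi\to\varphi)\to(\chi\to\psi)$$
whose purely implicational consequences all hold in some fixed intermediate logic of infinite width. Examples are IPC, every intermediate logic of infinite width, their implicational fragments, BCI, BCK and $\mathrm{FL_e}$.
2. Every normal modal logic with $\gamma_L(n)\ge2^{\Omega(n)}$, under either local or global consequence.
3. Every axiomatic extension of $\mathrm{FL_{ew}}$ that proves $p^k\to p^{k+1}$ for no $k$. Examples are Ł, product logic, BL and MTL.

**Theorem B (classification).** Let $L$ be consistent.

1. Let $L$ be a normal extension of K4, with local or global consequence. If $L$ is tabular, that is, the logic of a finite frame, then $L\le_p\mathrm{CPC}$. Otherwise $L$ is exponentially hard.
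2. Let $L$ be an axiomatic extension of BL. If $L$ proves $p^k\to p^{k+1}$ for some $k$, then $L\le_p\mathrm{CPC}$. Otherwise $L$ is exponentially hard.
3. Let $L$ be any normal modal logic, with local consequence, and put $\hat\gamma(n)=\min(\gamma_L(n),2^n)$. There is a constant $C$ such that every conservative translation into CPC satisfies
$$\operatorname{var}_f(Cn)\ge(\hat\gamma(n)-1)/2,$$
and some conservative translation satisfies $\operatorname{var}_f(n)\le(n\hat\gamma(n))^{C}$, for all $n\ge2$. In particular, polynomially many variables suffice iff $L$ has polynomial growth.

Call a logic *semialgebraic* if its consequences from finite sets of premises are those of a matrix whose universe is a semialgebraic subset of some $\mathbb R^d$, with semialgebraic operations and a semialgebraic set of designated values. Logics of finite matrices are semialgebraic. So are Łukasiewicz, Gödel and product logic [H].

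**Theorem C.** Every conservative translation of a logic in Theorem A(1) or A(2) into a semialgebraic logic has $\operatorname{size}_f(n)\ge2^{\Omega(n)}$.

Write LC for Gödel–Dummett logic. Together with Proposition 4 below, these theorems give
$$\mathrm{CPC}\equiv_p\mathrm{LC}<_p\text{Ł},\qquad \mathrm{S5}\not\le_p\text{Ł},\qquad \mathrm{IPC}\not\le_p\text{Ł}.$$
All five logics translate conservatively into one another by [J]. Moreover, CPC, LC, Ł and S5 all have coNP-complete sets of theorems. Thus $\le_p$ makes distinctions that neither unrestricted translatability nor the complexity of theoremhood can make.

**Theorem D.** BCI is universal, already in six variables. However, some axiomatic extension of BCI contained in classical implicational logic is not universal.

## 2. A general lower bound

The idea is to make short source formulas describe many registers, each holding $N$ bits, and to let further short formulas assert that two registers are equal. The translations of these assertions must carry almost all the information in the registers.

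The proof combines the cut-and-paste argument of communication complexity [KN] with the separate treatment of frequently used variables, familiar from lower bounds for local maps [V, FLRS].

Write $[N]=\{1,\dots,N\}$.

**Definition.** Let $N\ge2$ and $M=36N^4$. An *$N$-bit equality system of length $\ell$* in $L$ consists of formulas of length at most $\ell$,
$$\rho,\qquad\theta^e_{j,a}\quad(j\in[M],\ a\in[N],\ e\in\{0,1\}),\qquad\lambda_{jk}\quad(j\ne k\in[M]),$$
satisfying the two conditions below. For $b\in\{0,1\}^N$, put $\Theta_j^b=\{\theta_{j,a}^{b_a}:a\in[N]\}$.

**(E1)** If $j\ne k$ and $b\ne c$, then $\Theta_j^b,\Theta_k^c,\lambda_{jk},\lambda_{kj}\vdash_L\rho$.

**(E2)** For all $b^1,\dots,b^M\in\{0,1\}^N$,
$$\bigcup_j\Theta_j^{b^j}\cup\{\lambda_{jk}:j\neq k,\ b^j=b^k\}\nvdash_L\rho.$$

The system is *bitwise* if the following strengthening of (E1) holds.

**(E1⁺)** $\theta^1_{j,a},\theta^0_{k,a},\lambda_{jk}\vdash_L\rho$ for all $a$ and all $j\ne k$.

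A valuation in a matrix *satisfies* a formula if it gives the formula a designated value.

**Lemma 1 (gluing).** Suppose $L$ has an $N$-bit equality system of length $\ell$. Let $f$ be a conservative translation of $L$ into a logic whose finite consequences are those of a matrix $A$. Suppose $w=\operatorname{var}_f(\ell)\le N$, and put $t=9N^4$.

Then there are a set $U$ of at most $(2w+1)t$ target variables and valuations $v_B$ in $A$, indexed by $B\in\{0,1\}^{t\times N}$, with these properties.

1. The restrictions $v_B|_U$ are pairwise distinct.
2. If the system is bitwise, there are formulas $\chi_{i,a}$, each the translation of a formula of length at most $\ell$, such that
$$B_{ia}=1\iff v_B|_U\text{ extends to a valuation satisfying }\chi_{i,a}.$$

*Proof.* Let $D_j$ be the set of variables occurring in the $2N$ formulas $f(\theta^e_{j,a})$. Then $|D_j|\le2N^2$.

Call a variable *heavy* if it belongs to more than $M/(4N^2)$ of the sets $D_j$. Double counting shows that there are at most $8N^4$ heavy variables. Let $H$ consist of these and the variables of $f(\rho)$. Then $|H|\le t$.

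For each $j$, at most $2N^2\cdot M/(4N^2)=M/2$ indices $k$ satisfy $D_j\cap D_k\not\subseteq H$. We can therefore greedily choose $t=M/4$ disjoint pairs of distinct indices $(j_i,k_i)$ with
$$D_{j_i}\cap D_{k_i}\subseteq H.$$
Indeed, until $t$ pairs have been chosen, at least $M/2+2$ indices remain unused.

Let $U$ consist of $H$ and the variables of all the formulas $f(\lambda_{j_ik_i})$ and $f(\lambda_{k_ij_i})$. Then $|U|\le(2w+1)t$.

Let $B_i$ denote row $i$ of $B$. By (E2) and conservativity, there is a valuation $v_B$ that does not satisfy $f(\rho)$ but satisfies
$$f(\Theta_{j_i}^{B_i}),\quad f(\Theta_{k_i}^{B_i}),\quad f(\lambda_{j_ik_i}),\quad f(\lambda_{k_ij_i})\qquad\text{for all }i\le t.$$

Fix $B$ and $i$, and let $v'$ be any valuation agreeing with $v_B$ on $U$. Let $v''$ equal $v'$ on $D_{j_i}$ and $v_B$ elsewhere. Since $D_{j_i}\cap D_{k_i}\subseteq U$, the valuation $v''$ agrees with $v_B$ on $D_{k_i}\cup U$. Hence $v''$ satisfies $f(\Theta_{k_i}^{B_i})$, $f(\lambda_{j_ik_i})$ and $f(\lambda_{k_ij_i})$, but not $f(\rho)$.

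For (1), suppose that $v_{B'}$ agrees with $v_B$ on $U$ and that $B'_i\ne B_i$. Take $v'=v_{B'}$. Then $v''$ also satisfies $f(\Theta_{j_i}^{B'_i})$, contradicting the translation of (E1).

For (2), put $\chi_{i,a}=f(\theta^1_{j_i,a})$. If $B_{ia}=1$, then $v_B$ itself satisfies $\chi_{i,a}$. If $B_{ia}=0$ and some extension $v'$ of $v_B|_U$ satisfies $\chi_{i,a}$, then $v''$ contradicts the translation of (E1⁺). ∎

**Corollary 2.** If $L$ has an $N$-bit equality system of length $\ell$, then every conservative translation into CPC satisfies $\operatorname{var}_f(\ell)\ge(N-1)/2$.

*Proof.* We may assume that $w=\operatorname{var}_f(\ell)\le N$. Lemma 1(1) gives $2^{tN}$ distinct Boolean assignments to $U$. Thus $tN\le(2w+1)t$. ∎

A real variable can carry infinitely much information. For real-valued targets we therefore count sign patterns, following the method of Goldberg and Jerrum [GJ]. We use two standard facts [BPR, Chapters 7 and 14].

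- An existential formula over $\mathbb R$ with at most $m$ variables in total, and at most $m$ polynomials of bounded degree, is equivalent to a quantifier-free formula in which the number and the degrees of the polynomials are at most $2^{m^{O(1)}}$.
- A family of $P$ real polynomials of degree at most $\Delta$ in $D$ variables realizes at most $(C_0P\Delta)^D$ sign patterns in $\{-,0,+\}^P$, where $C_0$ is an absolute constant.

**Corollary 3.** For every semialgebraic logic $L'$ there is $\delta>0$ such that the following holds for all sufficiently large $N$. If $L$ has a bitwise $N$-bit equality system of length $\ell$, then every conservative translation of $L$ into $L'$ satisfies $\operatorname{size}_f(\ell)\ge N^\delta$.

*Proof.* Let the matrix of $L'$ lie in $\mathbb R^d$, and put $s=\operatorname{size}_f(\ell)$. We may assume $s\le N$, so that Lemma 1 applies with $w\le s$.

Consider the condition that a given assignment to $U$ extends to a valuation satisfying $\chi_{i,a}$. Introduce $d$ real variables for the value of each subformula of $\chi_{i,a}$. This expresses the condition by an existential formula with $O(s)$ variables and $O(s)$ polynomials of bounded degree. After quantifier elimination, the number and the degrees of the polynomials are at most $2^{(s+1)^c}$, where $c$ depends only on $L'$.

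Do this for all $tN$ formulas $\chi_{i,a}$. By Lemma 1(2), the $2^{tN}$ points $v_B|_U\in\mathbb R^{d|U|}$ give distinct sign patterns to the resulting family of polynomials. Therefore
$$tN\le d(2s+1)t\,\big(\log_2(C_0tN)+2(s+1)^c\big).$$
Cancel $t$ and recall that $t=9N^4$. The claim follows. ∎

## 3. Proofs of Theorems A and C

For each logic in Theorem A and each $N\ge2$, we construct an $N$-bit equality system of length $O(\log N)$. The systems for parts (1) and (2) are bitwise. Taking $N=\lfloor2^{\varepsilon n}\rfloor$ for a sufficiently small $\varepsilon>0$ in Corollaries 2 and 3 then proves both theorems.

### 3.1 Implicational and modal logics

Let $m$ be least with $m^m\ge N$. Then $m\log m=O(\log N)$. Arrange the first $m^2$ variables in a square, and choose distinct sets $A_1,\dots,A_N$, each containing one variable from every row. None of these sets contains another, and each can be listed in $O(\log N)$ characters.

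Let $g_1,\dots,g_M,r$ be the next $M+1$ variables. In the implicational case, put
$$\theta^1_{j,a}=A_a\to g_j,\qquad\lambda_{jk}=g_j\to g_k.$$
Here $A_a\to g_j$ is the iterated implication whose antecedents are the members of $A_a$, in a fixed order.

In the modal case, choose $i$ and a canonical point $x$ with $|R^i[x]|\ge N$, and put
$$\theta^1_{j,a}=\Box^i\Big(\bigwedge A_a\to g_j\Big),\qquad\lambda_{jk}=\Box^i(g_j\to g_k).$$

In both cases, put
$$\theta^0_{j,a}=\theta^1_{j,a}\to r,\qquad\rho=r.$$
The lengths are $O(\log N)$ in the implicational case and $O(i+\log N)$ in the modal case. Under the hypothesis of A(2), we can take $i=O(\log N)$.

**Verification of (E1⁺).** We have $\theta^1_{j,a},\lambda_{jk}\vdash_L\theta^1_{k,a}$, by the two rules in A(1) or by normality. One further application of modus ponens, with $\theta^0_{k,a}$, gives $r$.

**Verification of (E2).** In the implicational case it suffices to verify (E2) in the given intermediate logic of infinite width, so we work in that logic. Its canonical model refutes (2) at some point $x$.

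In both cases we now have canonical points $y_1,\dots,y_N$ and formulas $\pi_1,\dots,\pi_N$ such that
$$y_c\Vdash\pi_a\iff a=c.$$
In the intermediate case, the $y_c$ lie above $x$ and $\pi_a=p_a$. In the modal case, the $y_c$ are distinct members of $R^i[x]$, and the $\pi_a$ exist because distinct canonical points are separated by formulas.

Given $b^1,\dots,b^M$, define a substitution $\sigma$ in three stages:
$$\begin{aligned}
\sigma z&=\bigvee\{\pi_a:z\in A_a\}&&\text{for }z\text{ in the square},\\
\sigma g_j&=\bigvee\{\sigma(\textstyle\bigwedge A_a):b^j_a=1\},\\
\sigma r&=\bigvee\{\sigma\theta^1_{j,a}:b^j_a=0\}.
\end{aligned}$$
Empty disjunctions are $\bot$.

If $b^j_a=1$, then $\sigma\theta^1_{j,a}$ is a theorem. If $b^j_a=0$, then $\sigma\theta^0_{j,a}$ is a theorem. If $b^j=b^k$, then $\sigma\lambda_{jk}$ is a theorem. So $\sigma$ turns every premise in (E2) into a theorem.

On the other hand, $\sigma(\bigwedge A_a)$ holds at $y_c$ iff $A_a\subseteq A_c$, that is, iff $a=c$. If $b^j_a=0$, the point $y_a$ therefore witnesses that $\sigma\theta^1_{j,a}$ fails at $x$. Hence $\sigma r$ fails at $x$ and is not a theorem.

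Since consequence is invariant under substitution, (E2) follows. In the modal case this covers both local and global consequence. ∎

### 3.2 Extensions of $\mathrm{FL_{ew}}$

Let $L$ be as in A(3). It is complete for a variety of bounded commutative integral residuated lattices, with $1$ as the only designated value [GJKO].

We store $N$ bits in an exponent, by repeated squaring. Use variables $x$, $r$ and $y_{j,a}$ for $j\in[M]$, $a\in[N]$. Let $y_{j,0}$ denote the constant $1$. Put $\rho=r$ and
$$\begin{aligned}
\theta^e_{j,a}&=\big(y_{j,a}\leftrightarrow y_{j,a-1}\cdot y_{j,a-1}\cdot x^e\big),\\
\lambda_{jk}&=(y_{j,N}\leftrightarrow y_{k,N})\wedge\big((y_{j,N}\to y_{j,N}\cdot x)\to r\big).
\end{aligned}$$
There are $O(N^5)$ variables, so these formulas have length $O(\log N)$. The set $\Theta_j^b$ forces
$$y_{j,N}=x^{\nu(b)},\qquad\text{where }\nu(b)=\sum_a b_a2^{N-a}.$$

**Verification of (E1).** By symmetry, assume $\nu(b)<\nu(c)$. The premises give
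$$x^{\nu(b)}=x^{\nu(c)}\le x^{\nu(b)+1}.$$
Thus $y_{j,N}\to y_{j,N}\cdot x$ has value $1$, and so does $r$.

**Verification of (E2).** By hypothesis, some subdirectly irreducible $L$-algebra has an element $x$ with $x^{2^N}\ne x^{2^N+1}$. Then $(x^h\to x^{h+1})\ne1$ for every $h\le2^N$.

In this algebra, a join of two elements different from $1$ is different from $1$. Indeed, some $c\ne1$ belongs to every nontrivial filter. If $a,b\ne1$, then $a^m,b^m\le c$ for some $m$, and hence $(a\vee b)^{2m}\le a^m\vee b^m\le c$.

Assign to $r$ the value
$$\bigvee_{h\le2^N}(x^h\to x^{h+1})\ne1,$$
and assign to the $y_{j,a}$ the values prescribed by $\Theta_j^{b^j}$. All premises in (E2) have value $1$, but $r$ does not. ∎

## 4. Upper bounds and the proof of Theorem B

All three upper bounds use the same principle. Suppose every Boolean assignment encodes a model of $L$, and every invalid consequence with finitely many premises fails in some encoded model. If $f(\varphi)$ expresses that $\varphi$ holds in the encoded model, then $f$ is conservative. Infinite sets of premises cause no difficulty, because both logics are finitary.

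### 4.1 Transitive modal logics

We first record a fact about canonical modal models.

> $(*)$ Every valuation on a finite set of canonical points is induced by a substitution.

To see this, choose for each point a formula that distinguishes it from the other points of the set. Substitute suitable disjunctions of these formulas for the variables.

Let $L\supseteq\mathrm{K4}$. If $\gamma_L(1)=\infty$, then $L$ is not tabular, and it is exponentially hard by Theorem A(2).

Suppose $\gamma_L(1)<\infty$. By transitivity, the point-generated subframes of the canonical frame have at most $\gamma_L(1)+1$ points. By $(*)$, they validate $L$. There are finitely many up to isomorphism, so $L$ is tabular.

Every invalid local consequence fails at the root of one of these frames. If $\varphi$ is not a global consequence of $\Gamma$, choose a canonical point containing $\Gamma\cup\Box\Gamma$ but not $\varphi$. Then $\Gamma$ holds throughout the submodel generated by that point.

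Use a fixed number of bits to select one of the finitely many rooted frames, and a fixed number of bits per variable to select its truth set. Surplus codes receive a default value. Let $f(\varphi)$ be the circuit that evaluates $\varphi$ at the root, in the local case, or at all points, in the global case. This circuit is computable in polynomial time, which proves B(1). ∎

### 4.2 Extensions of BL

The lower bound is Theorem A(3). For the upper bound, suppose that $L$ proves $p^k\to p^{k+1}$.

Let $W_a$ be the Łukasiewicz chain with $a+1$ elements. In an *ordinal sum* of such chains, the top elements are identified and the operations within each component are retained. If $x\ne1$ lies in an earlier component than $y$, then
$$x<y,\qquad x\cdot y=x,\qquad x\to y=1,\qquad y\to x=x.$$

We use the following known facts.

- Every axiomatic extension of BL is strongly complete for its linearly ordered algebras [H].
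- Every nontrivial BL-chain satisfying $x^k=x^{k+1}$ is an ordinal sum, with a first component, of copies of $W_1,\dots,W_k$. This is the $k$-potent case of the decomposition theorem of Aglianò and Montagna [AM].
- A language over a finite alphabet that is closed under deleting letters is a finite union of products $E_1\cdots E_h$. Here each $E_i$ is either $\{\epsilon,a\}$, for a letter $a$, or $\Sigma^*$, for a set of letters $\Sigma$. This is a standard consequence of Higman's lemma; see [ACBJ].

**Step 1: finitely many chains suffice.** Any collection of components that includes the first forms a subalgebra. Hence every invalid finite consequence fails in an $L$-algebra of the form
$$W_{a_0}\oplus W_{a_1}\oplus\dots\oplus W_{a_m}.$$
For each fixed $a_0\in[k]$, the set of words $a_1\cdots a_m$ for which this sum is an $L$-algebra is closed under deleting letters. Write it as a finite union of products as above.

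For each such product, form the chain
$$C=W_{a_0}\oplus C_1\oplus\dots\oplus C_h.$$
Here $C_i=W_a$ if $E_i=\{\epsilon,a\}$. If $E_i=\Sigma^*$, then
$$C_i=\bigoplus_{(\xi,a)\in(\mathbb Q\cap(0,1))\times\Sigma}W_a,$$
with the index set ordered lexicographically. Call $\xi$ the *coordinate* of the component.

Every finite subset of $C$ lies in a finite subsum whose word belongs to $E_1\cdots E_h$. Thus $C$ is an $L$-algebra. Conversely, every finite sum with first component $W_{a_0}$ and a word in this product embeds in $C$. So these finitely many chains determine the finite consequences of $L$.

**Step 2: short coordinates suffice.** Consider a valuation of finitely many variables in $C$. Moving the coordinates it uses by a strictly increasing map induces an isomorphism of subalgebras. It therefore does not change which formulas have value $1$.

We claim that the coordinates can be moved so that every variable with an $\ell$-digit index uses, if it uses a coordinate at all, a multiple of $2^{-\ell^2}$.

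Place the coordinates in stages $\ell=1,2,\dots$. At stage $\ell$, place those not yet placed that are used by a variable with an $\ell$-digit index. There are at most $2^{\ell-1}$ of them. Each gap between previously placed points, counting $0$ and $1$, has length at least $2^{-(\ell-1)^2}$. It therefore contains at least
$$2^{2\ell-1}-1\ge2^{\ell-1}$$
multiples of $2^{-\ell^2}$. So the order can be preserved, proving the claim.

**Step 3: the translation.** Use a fixed number of bits to select $C$. For a variable with an $\ell$-digit index, use $\ell^2+O(1)$ bits to select its block, its coordinate and its value in the component. Invalid value codes denote $1$.

Each operation of $C$ is computed by comparing blocks and coordinates and consulting a fixed finite table. No operation creates a new coordinate. Hence a circuit expressing that $\varphi$ has value $1$ can be constructed in polynomial time. By Steps 1 and 2, this is a conservative translation, which proves B(2). ∎

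### 4.3 Arbitrary normal modal logics

The lower bound in B(3) is trivial if $\hat\gamma(n)=1$. Otherwise, apply Section 3.1 with $N=\hat\gamma(n)$ and some $i\le n$. The system has length $O(n)$, and Corollary 2 gives the bound.

If $\gamma_L(1)=\infty$, the upper bound is (1). Assume now that $\gamma_L(1)<\infty$. Then $\gamma_L(n)\le\gamma_L(1)^n$, so $\gamma_L(n)\le\hat\gamma(n)^{O(1)}$.

For each canonical point $x$, enumerate the points reachable from $x$ in order of distance. Let $F_n(x)$ be the frame induced on the points at distance at most $n$, transported by this enumeration to an initial segment of $\mathbb N$, with root $0$. It has at most $m_n=(n+1)\gamma_L(n)$ points.

The set $\mathcal F_n=\{F_n(x):x\in W\}$ therefore has at most $2^{2m_n^2}$ members. Each member of $\mathcal F_{n+1}$ truncates at distance $n$ to a member of $\mathcal F_n$, and each member of $\mathcal F_n$ is such a truncation.

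For each $n\ge1$, use a new block of $2m_n^2$ bits to select a member of $\mathcal F_n$ whose truncation is the member selected at level $n-1$. Arrange that every code selects such an extension, and that every extension has a code. Use further bits $z_{i,a}$ for the truth value of $p_i$ at point $a$.

If $\varphi$ has modal depth $h$, let $f(\varphi)$ express that $\varphi$ holds at the root of the selected model at level $h$. Evaluating at any higher level gives the same answer. We have
$$\operatorname{var}_f(n)\le2nm_n^2+nm_n\le(n\hat\gamma(n))^{O(1)}.$$

Fix a Boolean assignment and finitely many formulas of depth at most $h$. The selected frame is some $F_h(x)$. By $(*)$, there is a substitution $\sigma$ such that, for each of these formulas $\psi$, the formula $f(\psi)$ is true iff $x\Vdash\sigma\psi$. Thus $f$ preserves consequence.

Conversely, an invalid consequence fails at some canonical point $x$. The frames $F_n(x)$ and the canonical valuation can all be encoded by one Boolean assignment. Thus $f$ is conservative, which proves B(3). ∎

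### 4.4 Translating out of classical logic

The following proposition completes the comparisons stated in the introduction.

**Proposition 4.** If $L$ is a consistent intermediate logic or a consistent axiomatic extension of BL, then $\mathrm{CPC}\le_pL$.

*Proof.* We use Berkowitz's pseudo-complements [B]. Let $\varphi$ have variable set $X$, with negations pushed down to the variables.

Let $T_k(X)$ be a monotone circuit saying that at least $k$ members of $X$ are true. Such circuits can be built in polynomial time from the recurrence
$$T_k(Y\cup\{x\})=T_k(Y)\vee(x\wedge T_{k-1}(Y))\qquad(x\notin Y).$$
Obtain $\varphi_k$ from $\varphi$ by replacing each $\neg x$ by $T_k(X\setminus\{x\})$. The monotone circuit $\varphi_k$ agrees with $\varphi$ on inputs with exactly $k$ ones. Hence
$$g(\varphi)=\bigwedge_{k=0}^{|X|}\big(T_k(X)\to\varphi_k\vee T_{k+1}(X)\big)$$
is classically equivalent to $\varphi$.

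In an $L$-algebra $A$, the equation $g(\varphi)=1$ is a conjunction of lattice inequalities. The lattice of $A$ is distributive. Therefore a valuation $v$ satisfies $g(\varphi)$ iff, for every bounded lattice homomorphism $h:A\to\{0,1\}$, the Boolean assignment $p\mapsto h(v(p))$ satisfies $\varphi$.

It follows that $g$ preserves consequence. It reflects consequence because the two-element Boolean algebra is an $L$-algebra. ∎

## 5. BCI is universal

BCI has modus ponens and the axiom schemes
$$(\varphi\to\psi)\to((\chi\to\varphi)\to(\chi\to\psi)),\qquad(\varphi\to(\psi\to\chi))\to(\psi\to(\varphi\to\chi)),\qquad\varphi\to\varphi.$$
BCK adds *weakening*, $\varphi\to(\psi\to\varphi)$.

We use two standard facts [GJKO]. First, BCI is strongly sound and complete for commutative residuated lattices, with the elements $\ge1$ designated. Second, it has the local deduction theorem: $\Gamma\vdash\varphi$ iff $\gamma_1\to(\cdots\to(\gamma_m\to\varphi))$ is a theorem for some list of members of $\Gamma$, possibly empty or with repetitions.

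Let $L$ be a countable finitary consequence relation. The proof of [J, Theorem 3.10(iii)] gives a map $f_0$ to implicational formulas such that
$$\Gamma\vdash_L\varphi\iff f_0(\Gamma)\vdash_{\rm BCK}f_0(\varphi)\iff f_0(\Gamma)\vdash_{\rm CPC}f_0(\varphi).\tag{3}$$

We recover weakening from finitely many hypotheses, absorb those hypotheses into single formulas, and simulate infinitely many Boolean variables with finitely many variables. A finite-variable embedding for IPC was obtained by O'Connor [O], using a different construction.

### Step 1: recovering weakening

Use the variables $q,x_1,\dots,x_5$. Write $\neg a=a\to q$ and $u=q\to q$. Although we use products in the notation, $\neg\neg(a_1\cdots a_m)$ abbreviates the implicational formula
$$(a_1\to(\cdots\to(a_m\to q)))\to q.$$

Call an element *regular* if it has the form $\neg c$. In particular, $u$ is regular. Residuation gives $a\le\neg\neg a$ for all $a$. For regular $b$, it also gives
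$$a\to b\text{ is regular},\qquad ub\le b,\qquad a\le b\Rightarrow\neg\neg a\le b.\tag{4}$$
Indeed, if $b=\neg c$, then $a\to b=\neg(ac)$, $cub\le uq\le q$ and $\neg\neg b=b$.

Put
$$y_i=\neg\neg\big(x_i\cdot(x_i\to u)\big),\qquad h_i=(y_i\to u)\to u,\qquad H=\{h_1,\dots,h_5\}.$$
Under every valuation, $y_i$ and $h_i$ are regular, and $y_i\le u$. Since $1\le y_i\to u$, we also have $h_i\le u$.

Let $\mathcal G$ be the set of formulas built from $y_1,\dots,y_5$ by implication. Its members always take regular values.

**Claim.** For $\psi,\chi\in\mathcal G$, we have $H\vdash\psi\to u$ and $H\vdash\psi\to(\chi\to\psi)$.

*Proof.* Take a valuation satisfying $H$. Each $y_i$ then belongs to
$$D=\{a:a\text{ is regular},\ a\le u,\ a\to u\le u\}.$$
Let $a,b\in D$. Since $ab\le ub\le b$, we have $b\le a\to b$. Consequently,
$$(a\to b)\to u\le b\to u\le u.$$
Also $a\to b\le a\to u\le u$, and $a\to b$ is regular. So $D$ is closed under implication and contains the values of all members of $\mathcal G$. Both assertions follow. ∎

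### Step 2: absorbing the hypotheses

Let $\psi\in\mathcal G$. By the Claim and the local deduction theorem, there is a product $P_\psi$ of members of $H$ such that $P_\psi\psi\le u$ under every valuation. Define
$$\psi^\circ=\neg\neg(h_1\cdots h_5\,P_\psi\,\psi).$$
Clearly $H,\psi\vdash\psi^\circ$.

Conversely, (4) and the inequalities $h_i\le u$ give
$$h_1\cdots h_5P_\psi\psi\le\psi,\qquad h_1\cdots h_5P_\psi\psi\le h_1\cdots h_5u\le h_i.$$
Since $\psi$ and $h_i$ are regular, $\psi^\circ\le\psi$ and $\psi^\circ\le h_i$. Therefore
$$\psi^\circ\ \dashv\vdash_{\rm BCI}\ H\cup\{\psi\}.\tag{5}$$

### Step 3: infinitely many independent formulas

Define the following members of $\mathcal G$:
$$e_0=y_1,\qquad e_{n+1}=(e_n\to y_2)\to y_3,\qquad t_n=e_n\to y_4,$$
$$\tau_n=t_n\to(t_n\to(t_n\to(t_n\to y_5))).$$
Let $\sigma$ be the substitution $p_n\mapsto\tau_n$ for $n\ge1$.

**Lemma 5.** For every Boolean assignment $v$, there is a model of $H$ in which, for every implicational formula $\psi$, the formula $\sigma\psi$ is designated iff $v(\psi)=1$.

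*Proof.* Let $G$ be the additive monoid
$$\{(0,0)\}\cup\{(i,a):i\ge1,\ a\in\mathbb Z\}.$$
Call $i$ the *level* of $(i,a)$. The ideals of $G$, that is, the sets $X\subseteq G$ with $X+G\subseteq X$, form a commutative residuated lattice. Its order is inclusion, its product is the sumset, and
$$X\to Y=\{z\in G:z+X\subseteq Y\}.$$
The unit is the top element $G$.

For $k\ge1$ and $S\subseteq\mathbb Z$, let $I_k(S)$ be the ideal consisting of $\{k\}\times S$ and all elements of level greater than $k$. For $1\le j<k$ and $S\ne\varnothing$, we have
$$I_j(S)\to I_k(\mathbb Z\setminus\{c\})=I_{k-j}(\mathbb Z\setminus(c-S)).\tag{6}$$
Indeed, all elements of level greater than $k-j$ belong to the left side, and no element of smaller level does. An element $(k-j,a)$ belongs to it iff $c\notin a+S$.

Put $S_v=\{0\}\cup\{n\ge1:v(p_n)=0\}$, and assign
$$q=x_5=I_3(\mathbb Z\setminus\{0\}),\qquad x_1=I_1(\{0\}),\qquad x_4=I_1(S_v),$$
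$$x_2=I_2(\mathbb Z\setminus\{0\}),\qquad x_3=I_2(\mathbb Z\setminus\{1\}).$$
Here $u=G$, so all the $h_i$ are designated and $y_i=\neg\neg x_i$.

By (6), $\neg\neg I_j(S)=I_j(S)$ whenever $j\in\{1,2\}$ and $\varnothing\ne S\ne\mathbb Z$. Also $\neg\neg q=q$. Thus $y_i=x_i$ for all $i$.

Two applications of (6) show, by induction, that $e_n=I_1(\{n\})$. If $n\in S_v$, then $t_n=G$, and so $\tau_n=q$. If $n\notin S_v$, then $t_n$ omits $(0,0)$. Its fourth power then contains only elements of level at least $4$ and is contained in $q$, so $\tau_n=G$.

Finally, $\{q,G\}$ under implication is the two-element Boolean implication algebra. The lemma follows. ∎

### Step 4: the translation

Define
$$F(\varphi)=\begin{cases}q\to q&\text{if }\vdash_L\varphi,\\(\sigma f_0(\varphi))^\circ&\text{otherwise.}\end{cases}$$

Suppose $\Gamma\vdash_L\varphi$. We may assume that $\varphi$ is not a theorem. Remove all theorems from $\Gamma$. The remaining set $\Gamma'$ is nonempty and still entails $\varphi$. By (5), $F(\Gamma')$ entails $H$ and $\sigma f_0(\Gamma')$.

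Apply $\sigma$ to the BCK derivation supplied by (3). By the Claim, every resulting instance of weakening follows from $H$ in BCI. So we obtain $\sigma f_0(\varphi)$, and then $F(\varphi)$ by (5).

Suppose instead that $\Gamma\nvdash_L\varphi$. By (3), some Boolean assignment satisfies $f_0(\Gamma)$ and falsifies $f_0(\varphi)$. Lemma 5 and (5) give a model satisfying $F(\Gamma)$ but not $F(\varphi)$.

Hence $F$ is a conservative translation into BCI, and it uses six variables. ∎

### A nonuniversal extension

Consider Sobociński's matrix $\{-1,0,1\}$, with $0$ and $1$ designated and
$$a\to b=\begin{cases}0&\text{if }a=b=0,\\-1&\text{if }a>b,\\1&\text{otherwise.}\end{cases}$$
Its tautologies include the BCI axioms and are closed under modus ponens. They are classically valid, because $\{-1,1\}$ is a Boolean submatrix. Let $L_*$ have these tautologies as axioms and modus ponens as its only rule.

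The local deduction theorem holds for $L_*$, and the matrix satisfies $a\to(a\to b)=a\to b$. Thus, if $\alpha\vdash_{L_*}\beta$ and $\beta$ is not a theorem, then $\alpha\le\beta$ under every valuation.

Suppose $f$ is a conservative translation of CPC into $L_*$. For every $i\ge2$, we then have
$$f(\bot)\le f(p_1\wedge p_i)\le f(p_1)$$
under every valuation.

A formula has value $0$ exactly when all its variables have value $0$. Give the variables of $f(\bot)$ and $f(p_1)$ the value $0$, and all other variables the value $1$. The displayed inequalities show that each $f(p_1\wedge p_i)$ uses only variables from $f(\bot)$ and $f(p_1)$.

Two of these infinitely many formulas must therefore have the same truth table, and so are interderivable. This contradicts conservativity and completes the proof of Theorem D. ∎

In particular, the method of [J], which gives one translation for every logic between a base system and classical logic, cannot work for BCI.

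## 6. Scope and limits

The lower bounds use only consequences with the single conclusion $r$, and $r$ is never a premise. They therefore remain valid if premises and conclusions are translated by different maps. For translations into CPC, they also remain valid if a fixed finite background theory is allowed, since that theory can be absorbed into the translation of $r$.

Theorem A determines the number of variables up to the constant in the exponent. A superexponential bound on size would require new circuit lower bounds. By [J, Remark 3.9], the value of the $i$-th translated formula is obtained from the earlier values and one new variable by $O(i)$ queries to $\vdash_L$. If finite consequence in $L$ has polynomial-size circuits, this gives $\operatorname{size}_f(n)\le2^{O(n)}$. A lower bound of $2^{\omega(n)}$ for IPC would therefore imply $\mathrm{PSPACE}\not\subseteq\mathrm{P/poly}$.

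We have not classified the nontabular intermediate logics of finite width, apart from LC, which is covered by Theorem B(2). We also leave open whether $\text{Ł}\le_p\mathrm{IPC}$.

## References

[ACBJ] P. A. Abdulla, A. Collomb-Annichini, A. Bouajjani, B. Jonsson, *Using forward reachability analysis for verification of lossy channel systems*, Formal Methods in System Design 25 (2004).

[AM] P. Aglianò, F. Montagna, *Varieties of BL-algebras I: general properties*, J. Pure Appl. Algebra 181 (2003).

[B] S. J. Berkowitz, *On some relationships between monotone and non-monotone circuit complexity*, technical report, University of Toronto, 1982.

[BPR] S. Basu, R. Pollack, M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed., Springer, 2006.

[CKW] B. ten Cate, L. Kuijer, F. Wolter, *The size of interpolants in modal logics*, arXiv:2511.04577.

[DF] I. M. L. D'Ottaviano, H. A. Feitosa, *Translating from Łukasiewicz's logics into classical logic: is it possible?*, Poznań Studies in the Philosophy of the Sciences and the Humanities 91 (2006).

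[E] R. L. Epstein, *The Semantic Foundations of Logic, Vol. 1: Propositional Logics*, Kluwer, 1990.

[FD] H. A. Feitosa, I. M. L. D'Ottaviano, *Conservative translations*, Ann. Pure Appl. Logic 108 (2001).

[FLRS] Y. Filmus, I. Leigh, A. Riazanov, D. Sokolov, *Sampling and certifying symmetric functions*, arXiv:2305.04363.

[GJ] P. W. Goldberg, M. R. Jerrum, *Bounding the Vapnik–Chervonenkis dimension of concept classes parameterized by real numbers*, Machine Learning 18 (1995).

[GJKO] N. Galatos, P. Jipsen, T. Kowalski, H. Ono, *Residuated Lattices: An Algebraic Glimpse at Substructural Logics*, Elsevier, 2007.

[H] P. Hájek, *Metamathematics of Fuzzy Logic*, Kluwer, 1998.

[J] E. Jeřábek, *The ubiquity of conservative translations*, Review of Symbolic Logic 5 (2012); arXiv:1108.6263.

[KN] E. Kushilevitz, N. Nisan, *Communication Complexity*, Cambridge University Press, 1997.

[O] M. O'Connor, *Embeddings into free Heyting algebras and translations into intuitionistic propositional logic*, arXiv:math/0702651.

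[S] R. Statman, *Intuitionistic propositional logic is polynomial-space complete*, Theoret. Comput. Sci. 9 (1979).

[V] E. Viola, *The complexity of distributions*, SIAM J. Comput. 41 (2012).
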